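# A residue formula for the Chow–Kontsevich dilogarithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ünver attached a regulator, built from Kontsevich's 1½-logarithm, to triples of functions on a curve over the dual numbers in characteristic $p$. We give a closed formula for this regulator. The formula yields a short proof of his theorem in which neither the curve nor the functions are lifted. A single transformation law then identifies the formula with his definition.

## 1. Introduction

For a ring $R$ put $R_m=R[t]/(t^m)$. A bar denotes reduction modulo $t$. Let $k$ be a field of odd characteristic $p$. Let $C$ be a smooth projective curve over $k_2$, with generic point $\eta$ and special fibre $X$, and put $K=k(X)$.

Let $\mathcal P$ be a choice, for every closed point $c$, of a closed subscheme $\mathfrak c\subset C$ supported at $c$ and smooth over $k_2$. The ideal of $\mathfrak c$ in $\mathcal O_{C,c}$ is generated by a lift $\pi_c$ of a uniformizer. An element of $\mathcal O_{C,\eta}^\times$ is *good* if it lies in $\pi_c^{\mathbb Z}\mathcal O_{C,c}^\times$ for every $c$. The good elements form a group $k(C,\mathcal P)^\times$. Kontsevich's 1½-logarithm [K] is
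$$\pounds_1(s)=\sum_{i=1}^{p-1}\frac{s^i}{i}.$$

**Theorem (Ünver [U, Theorem 1.0.1]).** *For $p\ge5$ there is a canonical regulator $\rho_K:\Lambda^3k(C,\mathcal P)^\times\to k$. On $\mathbb P^1_{k_2}$ it satisfies*
$$\rho_K\big((z-\alpha)\wedge(z-\beta)\wedge(z-\gamma)\big)=a^p\,\pounds_1(s),\tag{1}$$
*where $\frac{\gamma-\beta}{\alpha-\beta}=s+as(1-s)t$, with $a\in k$ and $s\in k\setminus\{0,1\}$.*

### Previous work

This map is an infinitesimal analogue of Goncharov's Chow dilogarithm [G]. The only proof of the theorem that I know is the one in [U], which adapts Ünver's construction in characteristic zero [U2].

That proof lifts the curve and the functions to higher order, both generically and at each closed point. It compares the liftings by a 1-form $\Omega^{(p)}$, defined by six rules. Independence of the choices rests on a coefficient comparison over seventeen orderings of exponents [U, §5.3] and on a second case analysis [U, §6].

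### What is new

A *trivialization* of a $k_m$-algebra $A$ is a $k_m$-isomorphism $A\to(A/tA)_m$ that is the identity modulo $t$. Choose a trivialization $\phi$ of $\mathcal O_{C,\eta}$. For each $c$, choose a trivialization $\phi_c$ of $\mathcal O_{C,c}$ that carries the ideal of $\mathfrak c$ to the ideal generated by a uniformizer of $\mathcal O_{X,c}$. Then, on $K_2$,
$$\phi_c\phi^{-1}=1+t\xi_c$$
for a rational vector field $\xi_c\in\operatorname{Der}_k(K)$.

For a vector field $\xi$ and $f,g\in K^\times$, put
$$B_\xi(f,g)=\sum_{i=0}^{p-2}(-1)^i\,\xi^i\Big(\frac{\xi f}{f}\Big)\,\xi^{p-2-i}\Big(\frac{\xi g}{g}\Big).\tag{2}$$
For good $f,g,h$ we define
$$\boxed{\ \rho_K(f\wedge g\wedge h)=\sum_{c}\operatorname{Tr}_{k(c)/k}\operatorname{res}_c\Big(B_{\xi_c}(\bar f,\bar g)\,d\log\bar h\Big).\ }\tag{3}$$

**Theorem A.** *For every odd $p$, the sum (3) is finite and independent of $\phi$ and the $\phi_c$. It defines a homomorphism $\Lambda^3k(C,\mathcal P)^\times\to k$ satisfying (1).*

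**Theorem B.** *For $p\ge5$, Ünver's defining expression, recalled as (12) below, equals (3) for every choice of liftings.*

Theorem A is proved in §§2–3. Theorem B, proved in §4, shows that we have constructed the same regulator. Its proof also corrects an intermediate statement of [U] (Remark 1).

No result of [U] is used. We need only two standard facts:

- Smooth affine $k_m$-algebras and their localizations have trivializations, by the infinitesimal lifting property.
- The residue $\operatorname{res}_c$ kills exact forms and forms regular at $c$, and $\sum_c\operatorname{Tr}_{k(c)/k}\operatorname{res}_c\omega=0$ for every $\omega\in\Omega^1_{K/k}$ [T].

The pairing $\ell$ used below is Ünver's [U1, U]. Viewed as an operator on the forms $d\log f$ and $d\log g$, expression (2) is the invariant bilinear operator $Gz_{p,1}$ of Bouarroudj and Leites [BL]. We prove the properties of it that we need.

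**The field $k$ is perfect.** This is forced by the existence of $\mathcal P$. Indeed, suppose $b\in k\setminus k^p$, and take a finite map $X\to\mathbb P^1_k$. A point above $z^p=b$ has inseparable residue field, so it supports no subscheme smooth over $k_2$.

## 2. The operator $B$

### Logarithms

Let $R$ be a ring of characteristic $p$. For $a\in R_p$, write $\langle a\rangle$ for the coefficient of $t^{p-1}$. The derivation $\partial_t$ is well defined on $R_p$, and
$$\langle\partial_ta\rangle=0.$$

For $f\in R_p^\times$ put $Lf=\log(f/\bar f)\in tR_p$. The logarithmic series stops before the denominator $p$ occurs, and $L$ is a homomorphism. If a prime denotes a derivation of $R$, applied coefficientwise, then
$$\partial_tLf\equiv\frac{\partial_tf}{f}\pmod{t^{p-1}},\qquad (Lf)'=\frac{f'}f-\frac{\bar f'}{\bar f}.\tag{4}$$
The congruence becomes an equality after multiplication by any multiple of $t$. Put
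$$\ell(f,g)=\langle Lf\cdot\partial_tLg\rangle=\langle Lf\cdot\partial_tg/g\rangle\in R.$$
This pairing is bilinear on $R_p^\times$. It is alternating because $2Lf\,\partial_tLf=\partial_t\big((Lf)^2\big)$. It is the pairing called $\ell^{(p)}$ in [U, §3].

### Infinitesimal automorphisms

Let $E$ be $K$ or one of its completions $K_c$. Choose $z\in E\setminus E^p$, for instance a uniformizer, and write $a'=\partial_za$. Every element of $E$ is a polynomial in $z$ over the subfield $E^p$ of $p$th powers. Every vector field is $x\partial_z$ for some $x\in E$.

Call a $k_p$-automorphism $\sigma$ of $E_p$ *infinitesimal* if it is the identity modulo $t$. Such a $\sigma$ fixes $p$th powers, so it is a substitution $z\mapsto z+y$ with $y\in tE_p$:
$$\sigma a=\sum_{i=0}^{p-1}a^{(i)}\frac{y^i}{i!}.\tag{5}$$
Every $y\in tE_p$ occurs, since $(z+y)^p=z^p$. If $y\equiv xt\pmod{t^2}$, then $\sigma\equiv1+t\xi\pmod{t^2}$ with $\xi=x\partial_z$. Let $T$ denote the substitution $z\mapsto z+t$.

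**Lemma 1.** *Let $\sigma$ be infinitesimal, with $\sigma\equiv1+t\xi\pmod{t^2}$ and $\xi=x\partial_z$. For $f,g\in E^\times$,*
$$B_\xi(f,g)=\ell(\sigma f,\sigma g)=x^p\,\ell(Tf,Tg).$$
*In particular, $B_\xi$ is additive in $\xi$.*

*Proof.* Write $L(Tf)\,\partial_tL(Tg)=\sum_{j<p}b_jt^j$. By (5), the substitution $t\mapsto y$ turns $Tf,Tg$ into $\sigma f,\sigma g$. The chain rule gives
$$\ell(\sigma f,\sigma g)=\sum_{j<p}b_j\,\langle y^j\partial_ty\rangle.$$
For $j<p-1$, the element $y^j\partial_ty$ is a $t$-derivative and contributes nothing. Also $\langle y^{p-1}\partial_ty\rangle=x^p$. This proves the second equality.

Thus $\ell(\sigma f,\sigma g)$ depends on $\sigma$ only through $\xi$. We may therefore compute it with $\sigma=\sum_{i<p}t^i\xi^i/i!$, which is an automorphism by the Leibniz rule. Put $u=\xi f/f$ and $v=\xi g/g$. By (4), $\partial_tL(\sigma f)\equiv\sigma u$ and $\partial_tL(\sigma g)\equiv\sigma v$ modulo $t^{p-1}$. Hence
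$$\ell(\sigma f,\sigma g)=\sum_{i=0}^{p-2}\frac{\xi^i(u)\,\xi^{p-2-i}(v)}{(i+1)!\,(p-2-i)!}.$$
By Wilson's theorem the denominator is $(-1)^i$ modulo $p$, so this is (2). ∎

**Lemma 2.** *Modulo exact forms, $B_\xi(f,g)\,d\log h$ is an alternating trilinear function of $f,g,h\in E^\times$.*

*Proof.* The form is trilinear, and it vanishes when $f=g$. It suffices to show that it is exact when $f=h$. By Lemma 1 we may take $\xi=\partial_z$, since $d(x^p)=0$.

The derivation $N=\partial_t-\partial_z$ kills $T(E)$. Put $\lambda=L(Tf)$ and $\mu=T(g'/g)$. Then $N\mu=0$, and (4) gives $N\lambda\equiv f'/f\pmod{t^{p-1}}$. By Lemma 1, $B_{\partial_z}(f,g)=\langle\lambda\mu\rangle$. Therefore
$$B_{\partial_z}(f,g)\,\frac{f'}f=\langle\lambda\mu\,N\lambda\rangle=\tfrac12\langle N(\lambda^2\mu)\rangle=-\tfrac12\langle\lambda^2\mu\rangle'.\qquad∎$$

Call $\xi$ *logarithmic at $c$* if $\xi=xz\partial_z$, where $z$ is a uniformizer at $c$ and $x$ is regular at $c$. In that case $\xi f/f$ and $\xi g/g$ are regular at $c$, and $\xi$ sends regular functions to functions vanishing at $c$. Since $p-2\ge1$, every term of (2) vanishes at $c$. As $d\log h$ has at most a simple pole,
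$$\xi\text{ logarithmic at }c\quad\Longrightarrow\quad\operatorname{res}_c\big(B_\xi(f,g)\,d\log h\big)=0.\tag{6}$$

## 3. Proof of Theorem A

**The $\phi_c$ exist.** Any trivialization of $\mathcal O_{C,c}$ sends $\pi_c$ to $z+xt$, with $z$ a uniformizer and $x$ regular at $c$. Composing it with $1-tx\partial_z$ gives a trivialization that sends $\pi_c$ to $z$.

**The sum is finite.** The trivialization $\phi$ extends over a dense open subset of $C$. For $c$ in this subset, $\xi_c$ is regular at $c$. If also $\bar f,\bar g,\bar h$ are units at $c$, the form in (3) is regular there.

**It is independent of the choices.** Two choices of $\phi_c$ differ by an automorphism $1+t\theta$ of $(\mathcal O_{X,c})_2$ that preserves the ideal $(z)$. So $\xi_c$ changes by a logarithmic vector field $\theta$. By additivity and (6), the term at $c$ does not change.

Changing $\phi$ adds the same rational vector field $\xi$ to every $\xi_c$. By additivity, (3) changes by the sum of the residues of the rational form $B_\xi(\bar f,\bar g)\,d\log\bar h$. This sum is zero.

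**It is trilinear and alternating.** By Lemma 2, each term is.

**The projective line.** Take $(z-\beta)/(\alpha-\beta)$ as a new coordinate, again called $z$, and use it to define $\phi$. Formula (3) does not change when $f$, $g$ or $h$ is multiplied by an element of $k_2^\times$. We may therefore take the three functions to be
$$1-z,\qquad z,\qquad z-s-as(1-s)t.$$
Since they are good, $\mathcal P$ contains the sections $z=0$, $z=1$, $z=\infty$ and $z=s+as(1-s)t$. So we can take $\xi_c=0$ at $0,1,\infty$, and $\xi_c=as(1-s)\partial_z$ at $s$. At every other point the form in (3) is regular. By Lemma 1, (3) equals
$$\big(as(1-s)\big)^p\,B_{\partial_z}(1-z,z)\big|_{z=s}.\tag{7}$$

Lemma 1 also gives
$$B_{\partial_z}(1-z,z)=\Big\langle\frac{\log\big(1-\frac t{1-z}\big)}{z+t}\Big\rangle=\frac1{z^p(1-z)^p}\sum_{i=1}^{p-1}\frac{(-1)^{i-1}}i\,z^i(1-z)^{p-i}.$$
Now $\frac1p\binom pi\equiv(-1)^{i-1}/i\pmod p$. So the last sum is the reduction of the integer polynomial
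$$\frac{1-z^p-(1-z)^p}{p}.$$
Expanding $(1-z)^p$ and using the same congruence shows that this reduction is $\pounds_1(z)$. Hence (7) equals $a^p\pounds_1(s)$. ∎

## 4. Proof of Theorem B

### A transformation law

Let $d$ and $\langle\,\cdot\,\rangle$ act coefficientwise, with $dt=0$. For $a,b\in E_p$ put
$$\{a,b\}=\partial_ta\,db-\partial_tb\,da.$$
For $f,g,h\in E_p^\times$ define the 1-form
$$\Theta(f,g,h)=\ell(f,g)\,d\log\bar h+\Big\langle Lh\cdot\frac{\{f,g\}}{fg}\Big\rangle\in E\,dz.$$
It does not depend on $z$. Expanding by (4) gives
$$\Theta(f,g,h)=\ell(f,g)\,d\log\bar h+\ell(g,h)\,d\log\bar f+\ell(h,f)\,d\log\bar g+\big\langle Lh\,\{Lf,Lg\}\big\rangle.\tag{8}$$

**Lemma 3.** *Modulo exact forms, $\Theta$ is trilinear and alternating. If $\sigma$ is infinitesimal and $\sigma\equiv1+t\xi\pmod{t^2}$, then, modulo exact forms,*
$$\Theta(\sigma f,\sigma g,\sigma h)\equiv\Theta(f,g,h)+B_\xi(\bar f,\bar g)\,d\log\bar h.\tag{9}$$

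*Proof.* Formula (8) is trilinear, and the sum of its first three terms is alternating. The last term vanishes when $f=g$. When $f=h$ it equals $\frac12\langle\{(Lf)^2,Lg\}\rangle$. This is exact, because
$$\{a,b\}=\partial_t(a\,db)-d(a\,\partial_tb).$$

By this and Lemma 2, both sides of (9) are trilinear and alternating modulo exact forms. Since $E_p^\times=E^\times\times(1+tE_p)$, it suffices to treat two cases: $f,g,h\in E^\times$, and $\bar h=1$.

Write $\sigma z=z+y$ and $\sigma^*(a\,dz)=\sigma(a)\,d(z+y)$. The chain rule gives
$$\partial_t(\sigma f)=\sigma(\partial_tf)+\sigma(f')\,\partial_ty,\qquad d(\sigma f)=\sigma(f')\,d(z+y).$$
Hence $\{\sigma f,\sigma g\}=\sigma^*\{f,g\}$.

If $f,g,h\in E^\times$, then $\{f,g\}=0$ and $\Theta(f,g,h)=0$. The left side of (9) is then $\ell(\sigma f,\sigma g)\,d\log h$, and (9) follows from Lemma 1.

If $\bar h=1$, then $L(\sigma h)=\sigma(Lh)$. Write $Lh\cdot\{f,g\}/(fg)=a\,dz$. We must show that $\langle\sigma^*(a\,dz)-a\,dz\rangle$ is exact. By (5), and because $y^{p-1}dy=0$,
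$$\sigma^*(a\,dz)-a\,dz=d\sum_{i=1}^{p-1}a^{(i-1)}\frac{y^i}{i!}.\qquad∎$$

Now take $E=k(c)((z))$ and $G=z^{\mathbb Z}\cdot\big(k(c)[[z]]_p\big)^\times$. The boundary map $\delta_c:\Lambda^3G\to\Lambda^2k(c)_p^\times$ kills wedges of three units. For units $f,g$ it sends $f\wedge g\wedge z$ to $f|_{z=0}\wedge g|_{z=0}$. We have
$$\operatorname{res}_c\Theta(q)=\ell(\delta_cq)\qquad(q\in\Lambda^3G).\tag{10}$$
Indeed, $\Theta$ is regular on triples of units, and $\Theta(f,g,z)=\ell(f,g)\,dz/z$. (Compare [U, Lemma 6.0.4].)

### Ünver's definition

The group $E_p^\times$ is generated by $E^\times$, whose elements we give weight $0$, and by the truncated exponentials $e^{\alpha t^i}$ with $\alpha\in E$ and $0<i<p$, of weight $i$. In [U, §4.1] the alternating trilinear form $\Omega^{(p)}$ is prescribed on triples of generators. It is zero unless the weights add up to $p$. When they do, its values on suitably ordered triples are
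$$
\begin{aligned}
\Omega^{(p)}(e^{\alpha t^i},e^{\beta t^j},h)&=j\alpha\beta\,d\log h,\\
\Omega^{(p)}(e^{\alpha t^i},e^{\beta t^j},e^{\gamma t^m})&=\gamma\,(i\alpha\,d\beta-j\beta\,d\alpha).
\end{aligned}\tag{11}
$$
Formula (8) gives exactly these values. Therefore $\Omega^{(p)}\equiv\Theta$ modulo exact forms.

The definition in [U, §7.1.1] uses the following choices. The liftings there are over $k[[t]]$, but only their reductions modulo $t^p$ enter.

1. A lifting $\mathcal A$ of $\mathcal O_{C,\eta}$ to $k_p$, and lifts of $f,g,h$ to $\mathcal A$, with wedge product $q$.
2. For each $c$, a lifting $\mathcal B_c$ of $\widehat{\mathcal O}_{C,c}$ to $k_p$, a lifting of $\mathfrak c$, and lifts of $f,g,h$ that are good for it, with wedge product $q_c$.
3. For each $c$, a $k_p$-isomorphism $\chi_c$ from the completion of $\mathcal A$ at $c$ to the total ring of fractions of $\mathcal B_c$, lifting the given identification modulo $t^2$ (see Remark 1).

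Ünver's expression is
$$\sum_c\operatorname{Tr}_{k(c)/k}\Big(\ell(\delta_cq_c)+\operatorname{res}_c\big(\Omega^{(p)}(\chi_cq)-\Omega^{(p)}(q_c)\big)\Big).\tag{12}$$
Here $\Omega^{(p)}$ is computed in any trivialization of the total ring of fractions of $\mathcal B_c$.

### The comparison

We may replace $\Omega^{(p)}$ by $\Theta$ in (12). The triples defining $\chi_cq$ and $q_c$ agree modulo $t$. By (9), the residue in (12) is therefore independent of the trivialization.

Use a trivialization $\mathcal B_c\cong k(c)[[z]]_p$ in which the lifted point is $z=0$. Modulo $t^2$, it differs from the completion of $\phi_c$ by a logarithmic vector field $\theta_c$, as in §3. Choose also a trivialization $\mathcal A\cong K_p$, and take $\phi$ to be its reduction modulo $t^2$. Then $\chi_c$ becomes an infinitesimal automorphism $\sigma_c$ of $(K_c)_p$, with
$$\sigma_c\equiv1+t(\xi_c+\theta_c)\pmod{t^2}.$$

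By (10), the two terms of (12) that contain $q_c$ cancel. By (9) and (6), what remains at $c$ is
$$\operatorname{res}_c\Theta(\sigma_cq)=\operatorname{res}_c\Theta(q)+\operatorname{res}_c\big(B_{\xi_c}(\bar f,\bar g)\,d\log\bar h\big).$$
Take traces and sum over $c$. Since $\Theta(q)$ is a rational form on $X$, the first terms sum to zero. The second terms sum to (3). ∎

In particular, suppose that $C$ and $\mathcal P$ lift globally to $k_p$, with good lifts $\tilde f,\tilde g,\tilde h$ of the functions. Taking every $\chi_c$ to be the identity gives
$$\rho_K(f\wedge g\wedge h)=\sum_c\operatorname{Tr}_{k(c)/k}\,\ell\big(\delta_c(\tilde f\wedge\tilde g\wedge\tilde h)\big).$$
So the right side depends only on the data modulo $t^2$. This is the property from which [U, §7.2] deduces its application to algebraic cycles.

## 5. Two remarks

**Remark 1: a correction.** Lemma 5.2.1 of [U] asserts (9) for $\Omega^{(p)}$ without the last term, and Proposition 5.4.1 asserts the same for residues. The primitive given there has a denominator equal to $p$ when all three functions have weight $0$ and $\sigma z=z+xt$.

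The last term cannot be dropped. For $\sigma=T$ and $(f,g,h)=(1+z^{p-1},\,1+z,\,z)$, its residue at $z=0$ is
$$\ell(1+t^{p-1},1+t)=1.$$

Consequently $\chi_c$ must lift the given identification modulo $t^2$, and not merely modulo $t$ as [U, Lemma 5.5.3] would allow. Otherwise one could take every $\sigma_c$ to be the identity, and (12) would vanish. The evaluations in [U, §§7.1.4 and 7.2] use global liftings and satisfy the stronger condition. So the main theorem of [U] stands, and formula (3) shows that the omitted term accounts for the whole regulator.

**Remark 2: the meaning of the formula.** Let $D$ be the reduced divisor of zeros and poles of $\bar f,\bar g,\bar h$. The family $(\xi_c)$ is an adelic representative of the Kodaira–Spencer class $\kappa\in H^1(X,T_X(-D))$ of the deformation of $(X,D)$ given by $(C,\mathcal P)$.

The Cartier operator $\mathcal C$ satisfies $\mathcal C(x^p\omega)=x\,\mathcal C\omega$ and $\operatorname{res}_c\omega=(\operatorname{res}_c\mathcal C\omega)^p$. By Lemma 1, the quadratic differential
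$$Q=\mathcal C\big(B_{\partial_z}(\bar f,\bar g)\,d\log\bar h\big)\otimes dz$$
is independent of $z$, and
$$\operatorname{res}_c\big(B_\xi(\bar f,\bar g)\,d\log\bar h\big)=\big(\operatorname{res}_c(\xi\cdot Q)\big)^p,$$
where the dot denotes contraction. The left side vanishes for all $\xi$ logarithmic at $c$. If $c\notin D$, it vanishes for all $\xi$ regular at $c$. Hence $Q\in H^0(X,\Omega_X^{\otimes2}(D))$, and (3) reads
$$\rho_K(f\wedge g\wedge h)=(\kappa,Q)^p,$$
where $(\ ,\ )$ is the Serre duality pairing.

## References

[BL] S. Bouarroudj and D. Leites, *Invariant differential operators in positive characteristic*, arXiv:1605.09500.

[G] A. B. Goncharov, *Polylogarithms, regulators, and Arakelov motivic complexes*, J. Amer. Math. Soc. 18 (2005), 1–60.

[K] M. Kontsevich, *The 1½-logarithm*, appendix to P. Elbaz-Vincent and H. Gangl, *On poly(ana)logs I*, Compositio Math. 130 (2002).

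[T] J. Tate, *Residues of differentials on curves*, Ann. Sci. École Norm. Sup. (4) 1 (1968), 149–159.

[U] S. Ünver, *The Chow–Kontsevich dilogarithm*, arXiv:2305.01950. Numbering refers to the arXiv version.

[U1] S. Ünver, *Deformations of Bloch groups and Aomoto dilogarithms in characteristic p*, J. Number Theory 131 (2011).

[U2] S. Ünver, *Infinitesimal Chow dilogarithm*, J. Algebraic Geom. 30 (2021), 529–571.
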